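\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\bG}{\bar G}
\newcommand{\bT}{\bar T}
\newcommand{\tN}{\tilde N}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Formality for Toroidal Group Imbeddings via a Power Map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Joshua, confirming a case of a conjecture of Soergel and Lunts, states that the derived endomorphism algebra of the sum of the equivariant intersection cohomology complexes on a projective toroidal imbedding of a complex reductive group is formal. {\it We give a short proof of this theorem.} A suitable power map of a maximal torus extends both to the normalizer of the torus and to its closure in the imbedding. It acts on $\Ext^n$ as the $n$-th power of a fixed integer, and this produces an explicit chain of quasi-isomorphisms over $\Q$. The hypothesis of projectivity is not needed.
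\end{abstract}

\maketitle

\centerline{\bf Table of contents}
\vskip .2cm
1. Introduction.
\vskip .1cm
2. Toroidal Group Imbeddings and the Proofs of Theorems~\ref{thm.res} and~\ref{thm.power}.
\vskip .1cm
3. Proof of Theorem~\ref{thm.main}: Step 3.

\section{\bf Introduction}

Suppose a complex linear algebraic group $H$ has finitely many orbits on a variety $X$. Let $L$ be the direct sum of the simple equivariant perverse sheaves, each represented by a bounded below complex of injective sheaves on the Borel construction. Then $\cB_H(X)=\Hom^\bullet(L,L)$ is a differential graded algebra (dga) with cohomology $\Ext^*_H(L,L)$. By derived Morita theory \cite{Ke94}, the equivariant derived category $D^b_{H,c}(X)$ is equivalent to the triangulated category of dg-modules generated by the $e\cB_H(X)$, where $e$ runs over the projectors onto the given summands of $L$. The conjecture of Soergel and Lunts (see \cite{So01}, \cite{Lu95}) predicts, for projective $X$, that $\cB_H(X)$ is {\it formal}: it should be joined to its cohomology algebra by quasi-isomorphisms of dgas.

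Lunts \cite{Lu95} proved this for toric varieties, Guillermou \cite{Gu05} for smooth complete symmetric varieties of adjoint groups, and Schn\"urer \cite{Sc11} for flag varieties. Soergel, Virk and Wendt \cite{SVW18} obtained further cases using equivariant motives. Joshua \cite[Theorem 1.2]{Jo20} treated projective toroidal group imbeddings by extending the method of Lunts. {\it Our goal is a short proof of Joshua's theorem.}

Let $G$ be a complex connected reductive group, and let $\Gamma=G\times G$ act on it by $(g_1,g_2)x=g_1xg_2^{-1}$. An {\it imbedding} of $G$ is a normal $\Gamma$-variety $\bG$ containing $G$ as a dense open orbit. It is {\it toroidal} if the map $G\to G_{\rm ad}$ extends to a morphism from $\bG$ to the wonderful compactification of $G_{\rm ad}$. In that case all stabilizers are connected (Lemma~\ref{lem.stab}), so $L=\bigoplus_{\cO}L_{\cO}$ has one summand for each orbit $\cO$: the intersection cohomology complex of $\bar\cO$ with $L_{\cO}|_{\cO}=\Q[s_{\cO}]$. The perverse normalization is $s_{\cO}=\dim\cO$, but we allow any integers $s_{\cO}$.

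\begin{theorem}\label{thm.main}
For every toroidal imbedding $\bG$ of $G$, projective or not, the dga $\cB=\cB_{\Gamma}(\bG)$ is formal over $\Q$.
\end{theorem}

Our quasi-isomorphisms respect the projectors onto the $L_{\cO}$. Consequently $D^b_{\Gamma,c}(\bG)$ is equivalent to the triangulated category of dg-modules over $\Ext^*_\Gamma(L,L)$ generated by the $\Ext^*_\Gamma(L,L_{\cO})$.

Let $T\subseteq G$ be a maximal torus, $N$ its normalizer, $W=N/T$, and $\bT$ the closure of $T$ in $\bG$. The groups
\[
S=T\times T\quad\subseteq\quad \tN=\{(g_1,g_2)\in N\times N\mid g_1g_2^{-1}\in T\}
\]
act on $\bT$. The proof has three steps.

\subsection{\it Step 1}
As in \cite{Jo20}, we begin by restricting to $\bT$. The following statement is due to Joshua. We give a different proof, by reduction to a single orbit.

\begin{theorem}\label{thm.res}
The restriction functor $\res:D^b_{\Gamma,c}(\bG)\to D^b_{\tN,c}(\bT)$ is fully faithful. It takes $L_{\cO}$ to a shift $M_{\cO}$ of the intersection cohomology complex of the closure of $\cO\cap\bT$.
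\end{theorem}

\subsection{\it Step 2}
Put $M=\res L=\bigoplus M_{\cO}$. The benefit of Step 1 is that the pair $(\tN,\bT)$ has a power map.

\begin{theorem}\label{thm.power}
Let $\alpha=|W|+1$. The map $t\mapsto t^{\alpha^2}$ extends from $S$ and $T$ to compatible endomorphisms $F$ of $\tN$ and $\bT$. There is an isomorphism $\theta:F^*M\to M$ in $D^b_{\tN,c}(\bT)$, the sum of maps $\theta_{\cO}:F^*M_{\cO}\to M_{\cO}$, such that
\begin{equation}\label{eq.power}
\theta\circ F^*a=\alpha^n\,a\circ\theta\qquad\text{for all } a\in\Ext^n_{\tN}(M,M).
\end{equation}
\end{theorem}

\subsection{\it Step 3 (Final Step)}
We form the homotopy eigenspace of $F$ for the eigenvalue $\alpha^n$ and truncate it above degree $n$. The sum of these complexes over all $n$ is a dga that maps quasi-isomorphically both to $R\Hom(M,M)$ and to its cohomology.

\begin{remarks}
1. The argument of \cite{Jo20} is the only earlier proof that we know. It obtains Step 1 from maximal compact subgroups and a computation of fibers due to Brion. It then passes to sheaves of dgas, separates the actions of $W$ and $T$, descends to the finite orbit space $\bT/T$, and applies the formality arguments and projective resolutions of \cite{Lu95} there. None of these constructions occurs below, and no result of \cite{Jo20} or \cite{Lu95} is assumed.

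2. For other varieties, formality has been deduced from weights on Hodge modules, motives or $\ell$-adic sheaves: see \cite{Sc11}, \cite{SVW18}, \cite{CY23}. That route requires a mixed category and a chain-level comparison with classical sheaves. Here $F$ is a self-map of the Borel construction, so it acts directly on complexes of sheaves of $\Q$-vector spaces. Our one deep input is the classical vanishing of odd local intersection cohomology of toric varieties, on which \cite{Lu95} and \cite{Jo20} also rest.
\end{remarks}

\noindent{\bf Conventions}. Sheaves are sheaves of $\Q$-vector spaces in the complex topology. As in \cite{Jo20}, $D^b_{H,c}(X)$ consists of the complexes on the simplicial space $EH\times_HX$ with bounded, constructible, equivariant cohomology sheaves. A homomorphism $H'\to H$ with a compatible map $X'\to X$ gives a map of simplicial spaces, and hence an exact pull-back functor on sheaves. We use the standard formalism of \cite{BL94}, and write $H^*_H(Z,K)$ for $H^*_H(Z,K|_Z)$.

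\vskip .2cm
\noindent{\bf Acknowledgment of sources}. Step 2 builds on the use of the toric power map as a Frobenius by Weber \cite{We03}, who credits Totaro, and by Braden and Lunts \cite{BrL06}. Lemma~\ref{lem.pure} is a local form of Weber's purity theorem, and Lemma~\ref{lem.local} is a localization argument of the kind found in \cite{GKM98} and \cite{BBFK02}. Power maps of $N$ are familiar from unstable Adams operations: compare \cite{JMO92}. The principle behind Step 3, that a lift of a grading automorphism forces formality, goes back to Sullivan \cite[Theorem 12.7]{Su77} and Deligne \cite[5.3]{De80}; see \cite[Appendix B]{PV15} and \cite{DH19} for general versions. The cone construction and the truncation used in that step are standard. We prove the versions we need. What is new, as far as we know, is the use of the power map of $(\tN,\bT)$ for this problem, together with the proof of Step 1.

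\section{\bf Toroidal Group Imbeddings and the Proofs of Theorems~\ref{thm.res} and~\ref{thm.power}}

\subsection{\bf Results quoted from the literature}
Let $B=TU$ and $B^-=TU^-$ be opposite Borel subgroups, with unipotent radicals $U$ and $U^-$, and put $V=U\times U^-\subseteq\Gamma$.

\begin{enumerate}[\rm(A)]
\item {\it Local structure} (\cite[Propositions 6.2.3 and 6.2.4]{BK05}; see also \cite[29.1]{Ti11}). The variety $\bT$ is a normal toric variety. It has an $S$-stable open subset $\bT_0$ whose $\tN$-translates cover $\bT$, such that the action map $V\times\bT_0\to\bG$ is an isomorphism onto an open subset $\bG_0$, and every $\Gamma$-orbit meets $\bT_0$ in exactly one $S$-orbit.

\item {\it Toric varieties} \cite[Chapters 1--3]{Fu93}. The group $S$ acts on $\bT$ through $(t_1,t_2)\mapsto t_1t_2^{-1}$, so the usual facts take the following form. The points of an $S$-orbit $Z$ have a common stabilizer $S_Z$, which is a torus containing $\diag(T)$. The closure of $Z$ is a normal toric variety. The union $Y_Z$ of the orbits whose closure contains $Z$ is open, $Z$ is closed in it, and $S_{Z'}\subsetneq S_Z$ for every other orbit $Z'\subseteq Y_Z$. A one-parameter subgroup of $S_Z$ contracts $Y_Z$ onto $Z$. For $q\ge1$, the map $t\mapsto t^q$ extends to an endomorphism of $\bT$ taking each orbit to itself.

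\item {\it Borel's theorem} \cite{Bo53}. If $H$ is a connected complex linear algebraic group and $H'$ is the normalizer of a maximal torus, then $H^*(BH,\Q)\to H^*(BH',\Q)$ is bijective. (Both sides are the Weyl group invariants in the cohomology of the classifying space of the torus.)

\item {\it Parity} (\cite{Fi91}, \cite[\S6]{DL91}). The cohomology sheaves of the intersection cohomology complex of a normal toric variety all lie in degrees of the same parity.
\end{enumerate}

\subsection{\bf Step 1 of the proof of Theorem~\ref{thm.main}}

\begin{lemma}\label{lem.stab}
For $y\in\bT_0$, the stabilizer $\Gamma_y$ is connected, $S_y$ is a maximal torus of $\Gamma_y$, and $\tN_y$ is the normalizer of $S_y$ in $\Gamma_y$.
\end{lemma}

\begin{proof}
By (A), the open subset $\Gamma y\cap\bG_0$ of $\Gamma y$ is $(B\times B^-)/S_y$. As $S_y$ is connected, the finite covering $\Gamma/\Gamma_y^\circ\to\Gamma y$ has a section over this subset. Its total space is irreducible, so it has degree one, and $\Gamma_y$ is connected.

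Since $\diag(T)\subseteq S_y\subseteq S$, the centralizer of $S_y$ in $\Gamma$ is $S$. Hence $S_y$ is a maximal torus of $\Gamma_y$, and any $g=(g_1,g_2)\in\Gamma_y$ that normalizes $S_y$ lies in $N\times N$. For such a $g$, the neighborhood $g^{-1}\bG_0$ of $y$ contains some $t\in T$. Then
\[
g_1tg_2^{-1}\in N\cap\bG_0=N\cap UTU^-=T
\]
by the Bruhat decomposition, so $g\in\tN$. Conversely, $\tN_y$ normalizes $S_y$ because $S$ is normal in $\tN$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.res}]
Let $j:\cO\to\bG$ be the inclusion of an orbit, and $j':\cO'=\cO\cap\bT\to\bT$ its restriction. By (A), $\cO'$ is a single $\tN$-orbit, and over $\bG_0=V\times\bT_0$ the map $j$ is ${\rm id}_V\times j'$. Hence, over $\bT_0$, the base change map $\res Rj_*\Q\to Rj'_*\Q$ is an isomorphism, and $\res L_{\cO}$ is a shifted intersection cohomology complex of the closure of $\cO'$. By $\tN$-equivariance both statements hold on all of $\bT$. Also $\res j_!\Q=j'_!\Q$.

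The stabilizers in $\Gamma$ being connected, equivariant local systems on the orbits are constant. So $D^b_{\Gamma,c}(\bG)$ is generated as a triangulated category by the $j_!\Q$, and also by the $Rj_*\Q$. It therefore suffices to show that
\[
\Ext^*_\Gamma(j_{1!}\Q,Rj_{2*}\Q)\longrightarrow\Ext^*_{\tN}(j'_{1!}\Q,Rj'_{2*}\Q)
\]
is bijective for any two orbits $\cO_1,\cO_2$. By adjunction, both sides vanish if the orbits differ. If both orbits equal $\Gamma y$, with $y\in\bT_0$, the map is the restriction $H^*(B\Gamma_y)\to H^*(B\tN_y)$. This is bijective by Lemma~\ref{lem.stab} and (C).
\end{proof}

\subsection{\bf Step 2 of the proof of Theorem~\ref{thm.main}}
We first construct $F$ and $\theta$. We then verify \eqref{eq.power} on the cohomology of the $S$-orbits, having shown that this is enough.

\vskip .1cm
{\it The map $F$.} Choose representatives for the cosets of $T$ in $N$, and let $\langle g\rangle$ be the representative of $gT$. For $g\in N$ put
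\[
\gamma(g)=\prod_r\, gr\langle gr\rangle^{-1}\in T,
\]
where $r$ runs over the representatives. Multiplying over all $r$ the identities
\[
ghr\langle ghr\rangle^{-1}=g\bigl(hr\langle hr\rangle^{-1}\bigr)g^{-1}\cdot g\langle hr\rangle\langle ghr\rangle^{-1}
\]
gives $\gamma(gh)=\gamma(g)\cdot g\gamma(h)g^{-1}$. Thus $g\mapsto\gamma(g)g$ is an endomorphism of the algebraic group $N$. It induces the identity on $W$ and $t\mapsto t^{\alpha}$ on $T$. Let $F$ be its composite with itself.

We also write $F$ for the endomorphism $F\times F$ of $\tN$, and for the extension of $t\mapsto t^{\alpha^2}$ to $\bT$. For $g\in\tN$, the identity $F(gy)=F(g)F(y)$ holds for $y\in T$, hence for all $y\in\bT$ by density. So $F$ acts compatibly on the Borel constructions of $\bT$ for $\tN$ and for $S$.

For an $S$-orbit $Z$, the ring $R_Z=H^*_S(Z)=H^*(BS_Z)$ is a polynomial ring generated by the Chern classes of characters of $S$. These have degree $2$, and $F^*$ multiplies them by $\alpha^2$. Therefore
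\begin{equation}\label{eq.ring}
F^* \text{ is multiplication by }\alpha^n\text{ on }H^n_S(Z).
\end{equation}

\vskip .1cm
{\it The map $\theta$.} Let $i$ be the inclusion of an $\tN$-orbit other than $\cO'$. By the support and cosupport conditions for intersection cohomology, there is an integer $c$ such that
\begin{equation}\label{eq.IC}
\mathcal H^n(i^*M_{\cO})=0\ \text{ for } n\ge c,\qquad \mathcal H^n(i^!M_{\cO})=0\ \text{ for } n\le c.
\end{equation}
The complexes $F^*M_{\cO}$ and $M_{\cO}$ are supported on the closure of $\cO'$, and both restrict to $\Q[s_{\cO}]$ on $\cO'$. Define $\theta_{\cO}$ on $\cO'$ to be multiplication by $\alpha^{-s_{\cO}}$. Extend it over the closure one $\tN$-orbit at a time, in order of decreasing dimension. The obstruction at each stage lies in $\Ext^1_{\tN}(F^*i^*M_{\cO},i^!M_{\cO})$, which vanishes by \eqref{eq.IC}. Put $\theta=\bigoplus\theta_{\cO}$.

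\vskip .1cm
Call an object $K$ of $D^b_{S,c}(Z)$ {\it split} if it is a finite direct sum of shifts of the constant sheaf. Then $H^*_S(Z,K)$ is a free $R_Z$-module, with a basis in the degrees where $K$ has cohomology sheaves. Moreover, a morphism out of $K$ is zero as soon as it induces zero on $H^*_S(Z,-)$.

For every $S$-orbit $i_Z:Z\to\bT$, {\it the complexes $i_Z^*M_{\cO}$ and $i_Z^!M_{\cO}$ are split}. Indeed, their cohomology sheaves are constant, since $S_Z$ is connected. They lie in degrees of one parity by (D) and Verdier duality, since the components of $\cO'$ are $S$-orbits of equal dimension. The connecting maps of the truncation triangles therefore vanish, because $R_Z$ is zero in odd degrees.

\begin{lemma}\label{lem.local}
Let $Z$ be an $S$-orbit and $Y$ an $S$-stable open subset of $\bT$.
\begin{enumerate}[\rm(i)]
\item The restriction $H^*_S(Y_Z,K)\to H^*_S(Z,K)$ is bijective for all $K\in D^b_{S,c}(Y_Z)$.
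\item The natural map $H^*_S(Z,i_Z^!M)\to H^*_S(Z,M)$ is injective.
\item Suppose $K\in D^b_{S,c}(Y)$ has split restriction to every orbit. If $a\in\Ext^n_S(K,M|_Y)$ induces zero on $H^*_S(Z',-)$ for all orbits $Z'\subseteq Y$, then $a=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The constant sheaves on the orbit closures in $Y_Z$ generate $D^b_{S,c}(Y_Z)$. By (B), each of these closures has $Z$ as an equivariant deformation retract.

(ii) For each orbit $Z'\subseteq Y_Z\setminus Z$, choose a character of $S$ that is trivial on $S_{Z'}$ but not on $S_Z$. Its Chern class is zero in $R_{Z'}$ and nonzero in $R_Z$. Let $f\in H^*(BS)$ be the product of these classes. The filtration of $H^*_S(Y_Z\setminus Z,M)$ by supports has one graded piece for each $Z'$, a subquotient of the $R_{Z'}$-module $H^*_S(Z',i_{Z'}^!M)$. Hence $f$ annihilates $H^*_S(Y_Z\setminus Z,M)$. By (i) there is an exact sequence
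\begin{equation}\label{eq.supp}
H^{n-1}_S(Y_Z\setminus Z,M)\to H^n_S(Z,i_Z^!M)\to H^n_S(Z,M)\to H^n_S(Y_Z\setminus Z,M),
\end{equation}
so $f$ annihilates the kernel in question. But that kernel lies in a free module over the domain $R_Z$, in which $f\neq0$.

(iii) Use induction on the number of orbits in $Y$, and take $Z$ closed in $Y$. Then $a$ vanishes on $Y\setminus Z$, so it is the image of some $b\in\Ext^n_S(i_Z^*K,i_Z^!M)$. The composite of $b$ with $i_Z^!M\to i_Z^*M$ is $i_Z^*a$. By (ii), $b$ induces zero on $H^*_S(Z,-)$. As $i_Z^*K$ is split, $b=0$.
\end{proof}

For an $S$-stable locally closed subset $E\subseteq\bT$, let $\phi$ denote the composite
\[
H^*_S(E,M)\xrightarrow{\ F^*\ }H^*_S(E,F^*M)\xrightarrow{\ \theta\ }H^*_S(E,M).
\]
It commutes with restrictions, and $\phi(rv)=F^*(r)\phi(v)$ for $r\in H^*_S(E)$.

\begin{lemma}\label{lem.pure}
For every $S$-orbit $Z$, the map $\phi$ is multiplication by $\alpha^n$ on $H^n_S(Z,M)$.
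\end{lemma}

\begin{proof}
We treat each summand $M_{\cO}$, by induction on the codimension of $Z$. If $Z\subseteq\cO'$, the claim follows from \eqref{eq.ring} and the normalization of $\theta_{\cO}$. Otherwise take $c$ as in \eqref{eq.IC} for the $\tN$-orbit containing $Z$. The $R_Z$-module $H^*_S(Z,M_{\cO})$ is generated in degrees $n<c$, so by \eqref{eq.ring} it suffices to consider those degrees. There $H^n_S(Z,i_Z^!M_{\cO})=0$. The sequence \eqref{eq.supp} and Lemma~\ref{lem.local}(iii), with $K=\Q$, now give injections
\[
H^n_S(Z,M_{\cO})\hookrightarrow H^n_S(Y_Z\setminus Z,M_{\cO})\hookrightarrow\prod_{Z'\subseteq Y_Z\setminus Z}H^n_S(Z',M_{\cO}).
\]
They commute with $\phi$, which is $\alpha^n$ on the right by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.power}]
Let $Z$ be an $S$-orbit. Since $M|_Z$ is split, so is $F^*M|_Z$, and \eqref{eq.ring} shows that $F^*:H^*_S(Z,M)\to H^*_S(Z,F^*M)$ is bijective. By Lemma~\ref{lem.pure}, $\theta$ is then bijective on $H^*_S(Z,-)$. Hence its cone vanishes on $Z$: otherwise the lowest nonzero cohomology sheaf, being constant, would give a nonzero cohomology class. So $\theta$ is an isomorphism.

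Let $a\in\Ext^n_{\tN}(M,M)$ and $v\in H^k_S(Z,M)$. Lemma~\ref{lem.pure} gives
\[
(\theta\circ F^*a)(F^*v)=\phi(av)=\alpha^{n+k}av=\alpha^n a\,\phi(v)=\alpha^n(a\circ\theta)(F^*v).
\]
By Lemma~\ref{lem.local}(iii), with $K=F^*M$, the identity \eqref{eq.power} holds $S$-equivariantly. Finally, forgetting from $\tN$ to $S$ is faithful. Under the induction equivalence it is pull-back along the finite covering $p:\tN/S\times\bT\to\bT$, and the unit ${\rm id}\to p_*p^*$ is split by the trace divided by $|W|$.
\end{proof}

\section{\bf Proof of Theorem~\ref{thm.main}: Step 3}

We use one construction twice. Let $A$ be a dga, $P$ a dg $A$-bimodule, and $\xi\in P^0$ a cocycle. The map $\delta(a)=\xi a-a\xi$ is a chain map $A\to P$ with $\delta(ab)=\delta(a)b+a\delta(b)$. It follows that the formulas
\begin{gather*}
C^k=A^k\oplus P^{k-1},\qquad d(a,p)=(da,\ \delta(a)-dp),\\
(a,p)(a',p')=(aa',\ pa'+(-1)^{|a|}ap')
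\end{gather*}
define a dga $C=C(A,P,\xi)$ with unit $(1,0)$. The projection $C\to A$ is a map of dgas. As $C$ is the shifted cone of $\delta$, there is an exact sequence
\begin{equation}\label{eq.cone}
H^{k-1}(A)\xrightarrow{\delta}H^{k-1}(P)\to H^k(C)\to H^k(A)\xrightarrow{\delta}H^k(P).
\end{equation}

\vskip .2cm\noindent
{\bf Step 3.1}. {\it Passing to $\bT$.} Choose, summand by summand, a quasi-isomorphism $\eta:\res L\to I=\bigoplus I_{\cO}$ to a bounded below complex of injective sheaves on $E\tN\times_{\tN}\bT$. Put $\cA=\Hom^\bullet(I,I)$. Make $\Hom^\bullet(\res L,I)$ a bimodule over $\cA\times\cB$ by
\[
(a,b)p=a\circ p,\qquad p(a,b)=p\circ\res b,
\]
and let $\cC'=C(\cA\times\cB,\Hom^\bullet(\res L,I),\eta)$. Here $\delta(a,b)=\eta\circ\res b-a\circ\eta$. The restriction of $\delta$ to $\cA$ is a quasi-isomorphism because $\eta$ is one. Its restriction to $\cB$ is a quasi-isomorphism by Theorem~\ref{thm.res}. By \eqref{eq.cone}, $H^*(\cC')$ is the graph of an isomorphism $H^*(\cB)\cong H^*(\cA)$. So both projections $\cB\leftarrow\cC'\to\cA$ are quasi-isomorphisms of dgas.

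\vskip .2cm\noindent
{\bf Step 3.2}. {\it Formality of $\cA$.} Since $I$ is a bounded below complex of injectives, we may represent $\theta$, summand by summand, by a chain map $\theta:F^*I\to I$. Put $P=\Hom^\bullet(F^*I,I)$ and let $u$ be a central variable of degree $0$. Make $P[u^{\pm1}]$ a bimodule over $\cA[u^{\pm1}]$ by
\[
(au^n)(pu^m)=\alpha^n(a\circ p)\,u^{n+m},\qquad (pu^m)(au^n)=(p\circ F^*a)\,u^{n+m},
\]
and let $\cC=C(\cA[u^{\pm1}],P[u^{\pm1}],\theta)$. Here
\[
\delta(au^n)=(\theta\circ F^*a-\alpha^n a\circ\theta)\,u^n.
\]
The powers of $u$ decompose $\cC$ into subcomplexes $\cC_n$, $n\in\mathbb Z$, with $\cC_n\cC_m\subseteq\cC_{n+m}$.

Identify $H^*(\cA)$ with $H^*(P)$ by $a\mapsto a\circ\theta$. By \eqref{eq.power}, the $u^n$-component of $\delta$ becomes multiplication by $\alpha^k-\alpha^n$ on $H^k(\cA)$. As $\alpha\ge2$, this is bijective for $k\ne n$ and zero for $k=n$. So \eqref{eq.cone} gives
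\begin{equation}\label{eq.eigen}
H^k(\cC_n)=0\ \text{ for } k<n,\qquad H^n(\cC_n)\xrightarrow{\ \sim\ }H^n(\cA).
\end{equation}

Let $\tau_{\le n}\cC_n\subseteq\cC_n$ be spanned by the elements of degree $<n$ and the cocycles of degree $n$. Then
\[
\cR=\bigoplus_{n\in\mathbb Z}\tau_{\le n}\cC_n
\]
is a sub-dga of $\cC$. Projecting to $\cA[u^{\pm1}]$ and setting $u=1$ gives a map of dgas $\cR\to\cA$. The maps $\tau_{\le n}\cC_n\to H^n(\cC_n)\cong H^n(\cA)$, which vanish in degrees $<n$, give a chain map $\cR\to H^*(\cA)$. It is multiplicative, because the elements of degree $<n$ in the various $\cC_n$ span a two-sided ideal of $\cR$. Both maps are quasi-isomorphisms by \eqref{eq.eigen}.

Altogether we have quasi-isomorphisms of unital dgas over $\Q$:
\[
\cB\longleftarrow\cC'\longrightarrow\cA\longleftarrow\cR\longrightarrow H^*(\cA)\cong H^*(\cB).
\]
Since $\eta$ and $\theta$ were chosen summand by summand, the projector $e$ belonging to an orbit lifts to the closed idempotents $((e,e),0)\in\cC'$ and $(e,0)\in\tau_{\le0}\cC_0$. Thus the whole chain respects these projectors, and Theorem~\ref{thm.main} is proved. \qed

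\end{document}
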